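\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Rm}{Remark}
\newtheorem{As}{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Int}{\mathrm{int}\,}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}

\begin{document}

\title{On transverse connections between KAM tori near\\
a homoclinic orbit to an $m$-elliptic fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a symplectic diffeomorphism $f$ with a homoclinic orbit to a fixed point that has $2m$ multipliers on the unit circle and the others off it. For $m=1$, Lerman and Markova found four transverse homoclinic orbits to each small KAM curve on the center manifold. Under the same assumptions we prove that any two small KAM curves or saddle periodic orbits on the center manifold, equal or not, are joined by infinitely many transverse orbits. This holds for every symplectic map near $f$, whether or not the initial homoclinic orbit survives. We also settle the extension to all $m$. For $m=2$ the same statement holds for KAM tori under a genericity assumption. For $m\ge3$ genericity of the scattering matrix is not enough, and we find the exact condition on this matrix which guarantees the result. As a consequence, maps with a homoclinic orbit to the fixed point are dense in a full neighborhood of $f$.
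\end{abstract}

\section{Introduction and set-up}

A homoclinic orbit is one of the few objects that can be located in a symplectic system far from integrability, so it is natural to ask how much of the nearby dynamics it determines. When the fixed point has elliptic directions, the first objects to examine are the KAM tori on its center manifold. We ask which of them are joined by transverse orbits.

Let $f$ be a symplectic $C^r$-diffeomorphism, $6\le r\le\infty$, of a symplectic manifold $(M,\Omega)$ of dimension $2m+2d$, where $m,d\ge1$. Let $p$ be an \emph{$m$-elliptic} fixed point: it has multipliers $e^{\pm i\alpha_1},\dots,e^{\pm i\alpha_m}$, and $2d$ multipliers off the unit circle. Its center manifold $W^c$ has dimension $2m$, its stable and unstable manifolds $W^s(p),W^u(p)$ have dimension $d$, and the manifolds $W^{cs},W^{cu}$ have dimension $2m+d$.

We identify $T_pW^c$ with $\C^m=\R^{2m}$, with the form $\omega(z,z')=\mathrm{Im}\sum\bar z_jz_j'$, and write
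$$
\Sp=\Sp(2m,\R),\quad R_\theta=\mathrm{diag}(e^{i\theta_1},\dots,e^{i\theta_m}),\quad
\T=\{R_\theta\},\quad I(z)=\tfrac12(|z_1|^2,\dots,|z_m|^2).
$$
Throughout, $p$ is \emph{generic} in the usual sense. First, $\langle k,\alpha\rangle\notin2\pi\Z$ for all $k\in\Z^m$ with $0<\sum|k_j|\le4$. Second, the symmetric matrix $B$ in the Birkhoff normal form
\begin{equation}\label{bnf}
T(z)=R_{\alpha+BI(z)}z+O(|z|^4)
\end{equation}
of $T=f|_{W^c}$ is invertible. We put $R=R_\alpha$.

\begin{As}[Homoclinic orbit]\label{a1}
There is an orbit $\Gamma\ne\{p\}$ in $W^u(p)\cap W^s(p)$.
\end{As}

\begin{As}[Transversality]\label{a2}
$T_qW^s(p)\oplus T_qW^{cu}=T_qM$ at a point $q\in\Gamma$.
\end{As}

Let $\pi$ be the spectral projection onto $T_pW^c$ in a chart at $p$. For $\xi\in T_qW^{cs}\cap T_qW^{cu}$ the limits $\xi_\pm=\lim_{n\to\pm\infty}R^{-n}\pi Df^n\xi$ exist. The relation $A\xi_-=\xi_+$ defines the \emph{scattering matrix} $A\in\Sp$ (see Section~\ref{s2}).

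\begin{As}[Genericity]\label{a3}
No proper nonzero subspace of the space of real quadratic forms on $\R^{2m}$ is invariant under both $R$ and $A$.
\end{As}

For each $\alpha$ this holds on an open dense set of matrices $A$. For $m=1$ it says that $A$ is not a rotation (Lemma~\ref{generic}). Thus for $m=1$ Assumptions \ref{a1}--\ref{a3} are those of \cite{LM}.

Call a matrix in $\Sp$ \emph{elliptic} if it has $2m$ distinct eigenvalues on the unit circle. Consider the semigroup
$$
\Sigma=\{R_{\theta^k}AR_{\theta^{k-1}}\cdots AR_{\theta^0}:\ k\ge1,\ \theta^j\in\R^m\}.
$$

\begin{As}[Ellipticity]\label{a4}
$\Sigma$ contains an elliptic matrix.
\end{As}

This is an open condition on $A$, and \emph{it holds automatically if $m\le2$} (Lemma~\ref{low}).

A symplectic map $g$ near $f$ has a fixed point $p_g$ near $p$, with a local center manifold $W^c(p_g)$. Each point $z$ of this manifold has $d$-dimensional strong leaves $W^{uu}_{loc}(z)$ and $W^{ss}_{loc}(z)$. For $L\subset W^c(p_g)$, let $W^u_{loc}(L)$ and $W^s_{loc}(L)$ be the unions of these leaves over $z\in L$. Let $L_-,L_+\subset W^c(p_g)$ be $m$-dimensional submanifolds. A \emph{transverse connection} from $L_-$ to $L_+$ is an orbit segment $a,\dots,g^k(a)$, with $a\in W^u_{loc}(L_-)\setminus W^c(p_g)$, such that $g^k(W^u_{loc}(L_-))$ meets $W^s_{loc}(L_+)$ transversely at $g^k(a)$. For invariant tori it is a piece of a transverse homoclinic or heteroclinic orbit.

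\begin{Th}\label{main}
Let $f$ satisfy Assumptions \ref{a1}--\ref{a3} and, if $m\ge3$, Assumption \ref{a4}. Let $U$ be an open neighborhood of $\Gamma\cup\{p\}$. Then there are $\rho>0$ and a $C^6$-neighborhood $\mathcal U$ of $f$ among symplectic $C^r$-diffeomorphisms such that the following holds for every $g\in\mathcal U$. Here $\mathcal B$ is the $\rho$-ball about $p_g$ in $W^c(p_g)$.
\begin{enumerate}
\item[(i)] For any two $m$-dimensional $C^1$-submanifolds $L_-,L_+\subset\mathcal B$ there is a transverse connection from $L_-$ to $L_+$ in $U$. If each of two sets in $\mathcal B$, equal or not, is a KAM torus or a hyperbolic periodic orbit, then infinitely many transverse orbits in $U$ go from the first to the second.
\item[(ii)] There is a transitive hyperbolic set $\Lambda_g\subset U$ such that for every $z\in\mathcal B$
$$
W^{uu}_{loc}(z)\cap W^s(\Lambda_g)\ne\emptyset,\qquad
W^{ss}_{loc}(z)\cap W^u(\Lambda_g)\ne\emptyset .
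$$
The only possible exception is $z=p_g$, and only when $p_g$ has a homoclinic orbit.
\end{enumerate}
\end{Th}

The leaves in (ii) have dimension $d$, while the stable and unstable manifolds of points of $\Lambda_g$ have codimension $m+d$. So (ii) is the characteristic property of a blender. In Section~\ref{s6} we deduce from it that the maps with a homoclinic orbit to $p_g$ are dense in $\mathcal U$ (Theorem~\ref{dense}).

The next result shows that Assumption \ref{a4} is the exact condition.

\begin{Th}\label{sharp}
Let $m\ge3$ and $d\ge1$, and let $\alpha,B$ be as above.
\begin{enumerate}
\item[(i)] Let $A$ satisfy Assumption \ref{a3} but not Assumption \ref{a4}. Then there is a $C^\infty$ map $f$ with the data $\alpha,B,A$ which satisfies Assumptions \ref{a1}--\ref{a3} and has the following property. Its center manifold contains an open cone with vertex $p$, filled by invariant $m$-tori, none of which has a transverse homoclinic orbit in a certain fixed neighborhood $U$ of $\Gamma\cup\{p\}$.
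\item[(ii)] There is a nonempty open set of such matrices $A$ for which these tori have no homoclinic orbits in $U$ at all.
\end{enumerate}
\end{Th}

The maps in Theorem~\ref{sharp} are integrable on $W^c$. We do not decide whether slow diffusion inside $W^c$ restores the connections for a typical map with the same data.

Let us compare these statements with earlier work. The four homoclinic orbits were first found by Lerman \cite{Le} for periodic orbits near a saddle-center loop of a flow. Lerman and Markova \cite{LM} obtained them for KAM curves when $m=1$ and $g=f$. Under a further genericity condition they also found homoclinic orbits to some saddle periodic orbits in $W^c$, leaving their transversality undecided. For larger centers, homoclinic orbits to tori of nearly integrable flows were counted in \cite{KLDG,DGKP}. Yagasaki \cite{Ya} gave a criterion for heteroclinic orbits and constructed chains of them in examples. Orbits homoclinic to the whole center manifold were described in \cite{GLT}. These papers rest on orbits making one round along the loop. For $m\ge2$ a torus may have no such homoclinic orbit (Remark~\ref{one}), so we use orbits with many rounds. We do not count one-round orbits.

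The closest recent result is due to Li and Turaev \cite{LT}. For $m=1$ they obtain blenders along a sequence of parameter values in unfoldings of $f$. They also obtain open sets of maps, accumulating at $f$, in which homoclinic orbits to $p_g$ are dense. Here both conclusions hold in a full neighborhood of $f$, including $f$ itself, and for all $m$. On the other hand, \cite{LT} treats analytic perturbations and $C^1$-open sets, which we do not. Paradela \cite{Pa}, continuing \cite{GP}, constructs blenders with any center dimension for generic small deformations of direct products. The idea of combining a blender with transport by Lie brackets appears there.

Several tools are borrowed. The covering argument for blenders is from \cite{BD,NP}. The nonlinear scattering map is that of \cite{DLS}, and its use in return maps written in cross form follows \cite{GT}. The maximal rank argument is standard in control theory \cite{Kr}, and the facts on semigroups are from \cite{SM,SMT}.

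The proof goes as follows. At distance $\eps$ from $p$, the return maps with return time of order $\eps^{-2}$ converge after rescaling to an explicit system. It is generated by an affine map and the flow of a quartic Hamiltonian. We show that this system is controllable. This lets us carry any strong leaf from scale $\eps$ to scale $2\eps$, and so on up to a fixed scale, where one hyperbolic set catches all the leaves.

\section{Transversality and return maps}\label{s2}

For $g$ close to $f$ we use coordinates $(x,z,y)\in\R^d\times\R^{2m}\times\R^d$ centered at $p_g$, described in Appendix~\ref{app1}. In them $W^{cu}=\{x=0\}$ and $W^{cs}=\{y=0\}$, and the strong leaves in these manifolds are given by $z=\mathrm{const}$. The map $T=g|_{W^c}$ has the form (\ref{bnf}), with $\alpha$ and $B$ depending continuously on $g$. The box $|x|,|z|,|y|\le1$ lies in $U$.

\begin{Lm}\label{form}
Let $g=f$ and $a\in W^s_{loc}(p)$. Then $\Omega(\xi,\xi')=\omega(dz\,\xi,dz\,\xi')$ on $T_aW^{cs}$. The same holds on $T_aW^{cu}$ for $a\in W^u_{loc}(p)$. Moreover, $W^u(p)$ is transverse to $W^{cs}$ along $\Gamma$.
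\end{Lm}
{\bf Proof}. Under forward iteration the $x$-component of a vector in $T_aW^{cs}$ tends to zero, and its $z$-component is rotated by $R$. Since $\Omega$ is invariant, the formula follows by passing to the limit. Hence $T_aW^s(p)$ is the skew-orthogonal complement of $T_aW^{cs}$. The unstable case is symmetric. The last claim follows by taking skew-orthogonal complements in Assumption~\ref{a2}. $\blacksquare$

\medskip
Choose points $q_-\in W^u_{loc}(p)$ and $q_+=f^N(q_-)\in W^s_{loc}(p)$ of $\Gamma$ inside the box. For a point near $q_-$, let $(x^-,z^-,y^-)$ be its coordinates and $(x^+,z^+,y^+)$ those of its image under $g^N$. By Lemma~\ref{form} the matrix $\partial y^+/\partial y^-$ is invertible, so $(x^-,z^-,y^+)$ is a chart near $q_-$. Write $z^+$ as a function in this chart and define the \emph{scattering map}
$$
S(z)=z^+(0,z,0).
$$
For $g=f$ we have $S(0)=0$. Lemma~\ref{form}, applied on $TW^{cu}\cap TW^{cs}$, shows that $DS(0)$ is symplectic. In our coordinates the sequences defining $\xi_\pm$ are eventually constant, so $DS(0)=R^jAR^k$ for some integers $j,k$. This change of $A$ affects neither $\Sigma$ nor Assumption~\ref{a3}, and from now on $A=DS(0)$. For general $g$ put
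$$
\sigma(g)=|S(0)|.
$$
Then $\sigma(g)\to0$ as $g\to f$. If $\sigma(g)=0$, then $p_g$ has a homoclinic orbit.

We shall work in the chart
$$
X=x^-,\qquad Z=S^{-1}\big(z^+(x^-,z^-,0)\big),\qquad Y=y^+ .
$$
It satisfies
\begin{equation}\label{chart}
z^-=Z\ \text{ if } X=0,\qquad z^+=S(Z)\ \text{ if } Y=0 .
\end{equation}
Thus $\{X=0,\,Z=z\}$ is a piece of $W^{uu}_{loc}(z)$, and $g^N$ maps $\{Y=0,\,Z=S^{-1}(z)\}$ into $W^{ss}_{loc}(z)$.

Fix a small $\delta>0$ so that, for all $g$ near $f$, the chart covers the set $|X|,|Z|,|Y|\le2\delta$. We require that this set be disjoint from $W^c$, that it and its $N$-th image lie inside the box, and that the images in between lie in $U$. Let $D$ be the closed $\delta$-ball in $\R^d$. The following lemma is proved in Appendix~\ref{app2}.

\begin{Lm}\label{return}
There are $\vartheta<1$ and $n_0$ such that the following holds for all $g$ near $f$ and $n\ge n_0$. On the set
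$$
X,\bar Y\in D,\qquad |Z|<\delta,\qquad |T^jS(Z)|<\delta\quad(0\le j\le n)
$$
there are functions $\xi,\zeta,\eta$ of $(X,Z,\bar Y)$, of $C^1$-norm at most $\vartheta^n$, such that
$$
g^{N+n}(X,Z,\eta)=\big(\xi,\ T^nS(Z)+\zeta,\ \bar Y\big).
$$
The corresponding orbit segments lie in $U$.
\end{Lm}

\section{The semigroup of the scattering matrix}\label{s3}

Let $\mathcal H_k$ be the space of real homogeneous polynomials of degree $k$ on $\R^{2m}$. These spaces are absolutely irreducible, pairwise non-isomorphic representations of $\Sp$. The space $\mathcal H_2$ is the adjoint representation. In it the Lie algebra $\mathfrak t$ of $\T$ is the span of $I_1,\dots,I_m$.

\begin{Lm}\label{generic}
For fixed $\alpha$, Assumption \ref{a3} holds on an open dense set of $A\in\Sp$. For $m=1$ it holds exactly when $A\notin\T$.
\end{Lm}
{\bf Proof}. Openness follows from compactness of Grassmannians.

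Call $z_jz_k$, $\bar z_j\bar z_k$ and, for $j\ne k$, $z_j\bar z_k$ the root monomials. By non-resonance they are eigenvectors of $R$ with distinct eigenvalues, all different from $1$. So the complexification of an $R$-invariant subspace is spanned by root monomials and a subspace of $\mathfrak t$.

Suppose that the image of each root monomial under $A$ involves every root monomial, and that $A$ maps no nonzero element of $\mathfrak t$ into $\mathfrak t$. These conditions fail only on a proper analytic subset of $\Sp$. For the first this follows from irreducibility. The second holds for a direct sum of $2\times2$ non-rotations. Now a subspace invariant under $R$ and $A$ either lies in $\mathfrak t$, or its complexification contains all root monomials. In the first case it is zero. In the second case its orthogonal complement for the Killing form is invariant and lies in $\mathfrak t$, so the complement is zero.

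For $m=1$ the only proper nonzero $R$-invariant subspaces are $\mathfrak t$ and $\mathfrak t^\perp$. The matrix $A$ preserves either of them exactly when it preserves $|z|^2$. $\blacksquare$

\begin{Lm}\label{low}
If $m\le2$, then for every $A\in\Sp$ some matrix $R_\theta A$ is elliptic.
\end{Lm}
{\bf Proof}. We have $\mathrm{tr}\,R_\theta A=\sum a_j\cos(\theta_j-\varphi_j)$ with some $a_j\ge0$ and $\varphi_j$. For $m=1$ take a zero of the trace.

For $m=2$ we may assume $a_1\ge a_2$. Put
$$
\theta_1=\varphi_1+\arccos\Big(-\frac{a_2}{a_1}\cos(\theta_2-\varphi_2)\Big),
$$
or $\theta_1=0$ if $a_1=0$. This gives a loop $h(\theta_2)=R_\theta A$ of matrices with zero trace. Their characteristic polynomials are $\lambda^4+c(\theta_2)\lambda^2+1$. If $|c|<2$ somewhere, that matrix is elliptic.

Otherwise all eigenvalues of $h^4$ are positive along the whole loop. Then $\exp(s\log h^4)$, $0\le s\le1$, with the principal logarithm, contracts the loop $h^4$ in $\Sp$. But $h^4$ is freely homotopic to $\theta_2\mapsto R_{(0,4\theta_2)}$, which is four times a generator of $\pi_1(\Sp)=\Z$. This is a contradiction. $\blacksquare$

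\begin{Lm}\label{semi}
Under Assumption \ref{a3}, $\Sigma$ has nonempty interior, and all high powers of any $h\in\Sigma$ lie in the closure of $\Int\Sigma$. If Assumption \ref{a4} also holds, then $\Sigma=\Sp$.
\end{Lm}
{\bf Proof}. Put $h_j=R_{\theta^j}A\cdots AR_{\theta^0}$. After left translation, the image of the differential of the map $(\theta^0,\dots,\theta^k)\mapsto h_k$ is $\sum_{j\le k}\Ad(h_j^{-1})\mathfrak t$. The span of all $\Ad(h^{-1})\mathfrak t$, $h\in\Sigma$, is invariant under $\Ad\,R$ and $\Ad\,A$, so it is the whole Lie algebra.

Lengthening the word on the left never lowers the rank. If the rank is not full, some $\Ad((hh_k)^{-1})\mathfrak t$ is not in the image, and lengthening by $h$ raises the rank. So for all large $k$ the map is a submersion somewhere. By analyticity it is a submersion on a dense set. This proves the first claim.

Let $h\in\Sigma$ be elliptic. Some high powers of $h$ are close to $h$ and hence elliptic. Elliptic matrices form an open set in which those of finite order are dense. So $\Int\Sigma$ contains an element of finite order. Since $\Int\Sigma$ is a semigroup, it contains the identity. As $\Sp$ is connected, $\Sigma=\Sp$. $\blacksquare$

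\medskip
We shall use two known facts. Call $h\in\Sp$ \emph{regular} if it has $2m$ distinct positive eigenvalues. Let $\Sigma'\subset\Sp$ be any semigroup with nonempty interior.
\begin{enumerate}
\item[(S1)] $\Int\Sigma'$ contains a regular element \cite[Lemma 3.2]{SM}.
\item[(S2)] If $\Sigma'\ne\Sp$, then for some $1\le k\le m$ there is a nonempty $\Sigma'$-invariant set of isotropic $k$-planes with the following property. For every regular $h\in\Int\Sigma'$, each of these planes is transverse to the sum of the eigenspaces of the $2m-k$ smallest eigenvalues of $h$ \cite{SMT}.
\end{enumerate}
Statement (S2) is the case of $\Sp$ of the theorem that the invariant control set in some minimal flag manifold lies in the open Bruhat cell of every such $h$; see also \cite[Theorem 2.4 and Corollary 2.5]{dSSM}. It is needed only for Theorem~\ref{sharp}(i).

\section{Rescaling and the limit system}\label{s4}

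In Sections \ref{s4}--\ref{s6} Assumptions \ref{a1}--\ref{a4} hold, so $\Sigma=\Sp$.

\subsection{Rescaled return maps}

Call a sequence $(g_i,\eps_i)$ \emph{admissible} if $g_i\to f$ in $C^6$, $\eps_i\to+0$ and $\sigma(g_i)\le\eps_i$. Along such a sequence we use the coordinates $(X,w,Y)$, where $w=Z/\eps_i$.

\begin{Def}
A smooth diffeomorphism $\Phi$ of $\R^{2m}$ is \emph{realized} along the sequence if, for every closed ball $D'\subset\R^{2m}$ and all large $i$, there are integers $k_i\ge1$, maps $\Phi_i$ and functions $\xi,\zeta,\eta$ of $(X,w,\bar Y)\in D\times D'\times D$ such that
\begin{equation}\label{real}
g_i^{k_i}(X,w,\eta)=\big(\xi,\ \Phi_i(w)+\zeta,\ \bar Y\big).
\end{equation}
It is required that $\Phi_i\to\Phi$ in $C^2(D')$, that $\xi,\zeta,\eta$ have $C^1$-norm $O(e^{-1/\eps_i})$, and that the orbit segments lie in $U$.
\end{Def}

A composition of realized maps is realized. Indeed, the intermediate point satisfies
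$$
X'=\xi(X,w,Y'),\qquad w'=\Phi_i(w)+\zeta(X,w,Y'),\qquad Y'=\eta'(X',w',\bar Y).
$$
This is a contracting equation for $Y'$. The uniform $C^2$-bounds on the center maps keep all errors $O(e^{-1/\eps_i})$ in $C^1$.

Similarly, one can solve $\bar w=\Phi_i(w)+\zeta$ for $w$. So $g_i^{-k_i}$ has the form (\ref{real}) with $\Phi^{-1}$ in place of $\Phi$ and with $X$ and $Y$ interchanged. We call this \emph{time reversal}.

\begin{Lm}\label{limit}
Every admissible sequence has a subsequence for which there are $b\in\R^{2m}$ and $\beta\in\R^m$ with the following properties. First, $|b|=\lim\sigma(g_i)/\eps_i$. Second, put
$$
S_0(w)=Aw+b,\qquad \phi^t(w)=R_{t(\beta+BI(w))}w .
$$
Then every element of the semigroup $\mathcal S$ generated by the maps $R^j\phi^tS_0$, $j\in\Z$, $t>0$, is realized along the subsequence.
\end{Lm}
{\bf Proof}. Let $S_i,T_i,\alpha^{(i)},B_i$ be the data of $g_i$. We may assume that $S_i(0)/\eps_i\to b$. Then $\eps_i^{-1}S_i(\eps_iw)\to S_0(w)$ in $C^2$ on balls.

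Consider the closed subgroups $\{(n\eps_i^2,n\alpha^{(i)}):n\in\Z\}$ of $\R\times(\R/2\pi\Z)^m$. Along a subsequence they converge, in the sense of Kuratowski, to a closed subgroup. It contains $(0,\alpha)$ and projects onto $\R$. It has countably many components, so its Lie algebra contains a vector $(1,\beta)$. Thus for given $j$ and $t>0$ there are $n_i$ with
$$
n_i\eps_i^2\to t,\qquad n_i\alpha^{(i)}\to j\alpha+t\beta\pmod{2\pi}.
$$

Put $F(w)=\eps_i^{-1}T_i(\eps_iw)$ and $F_0(w)=R_{\alpha^{(i)}+\eps_i^2B_iI(w)}w$. By (\ref{bnf}), $F-F_0=O(\eps_i^3)$ in $C^2$ on balls. The maps $F_0^k$, $|k|\le n_i$, preserve balls centered at $0$ and are uniformly bounded in $C^3$ on each of them. Hence $F_0^{-k-1}FF_0^k=\mathrm{id}+O(\eps_i^3)$ in $C^2$. Composing these maps gives $F_0^{-n}F^n=\mathrm{id}+O(\eps_i)$ in $C^2$ for all $n\le n_i$.

So the iterates $F^n$, $n\le n_i$, stay bounded on balls, and $F^{n_i}\to R^j\phi^t$ in $C^2$. Now Lemma~\ref{return} gives (\ref{real}) for $R^j\phi^tS_0$, because $\eps_i^{-1}\vartheta^{n_i}=O(e^{-1/\eps_i})$. $\blacksquare$

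\subsection{Controllability}

Fix arbitrary $b$ and $\beta$. Put $\mathcal P=\R^{2m}\setminus\{0\}$ if $b=0$, and $\mathcal P=\R^{2m}$ otherwise. The flow $\phi^t$ commutes with $R$. Up to a sign convention, its Hamiltonian is
$$
K=\langle\beta,I\rangle+\tfrac12\langle BI,I\rangle .
$$

\begin{Lm}\label{affine}
Let $G$ be a group of affine symplectic maps which contains $R$ and $S_0$ and whose linear parts fill $\Sp$. Then either $G$ is the whole affine symplectic group, or $b=0$ and $G=\Sp$.
\end{Lm}
{\bf Proof}. The translations in $G$ form an $\Sp$-invariant subgroup of $\R^{2m}$, which is therefore $\R^{2m}$ or $0$. In the second case $G\cong\Sp$, so the element with linear part $-\mathrm{id}$ is central. Its unique fixed point is fixed by all of $G$. In particular it is fixed by $R$, so it is $0$. $\blacksquare$

\begin{Prop}\label{control}
For any $w,w'\in\mathcal P$ there is a smooth family $\Phi_{\tau,Q}\in\mathcal S$, defined for $\tau$ near $0\in\R^{2m}$ and $Q$ in a nonempty open subset of $\Sp$, such that
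$$
\Phi_{\tau,Q}(w)=w'+\tau,\qquad D\Phi_{\tau,Q}(w)=Q .
$$
\end{Prop}
{\bf Proof}. \emph{Step 1: Poisson brackets.} Let $\mathcal K$ be the span of the polynomials $K\circ\gamma$, where $\gamma$ runs over the semigroup generated by the affine maps $R^jS_0$. This space is finite-dimensional. So composition with $R^jS_0$ maps it onto itself, and $K\in\mathcal K$.

The stabilizer $G$ of $\mathcal K$ in the affine symplectic group contains $R$ and $S_0$. It is real algebraic, so it has finitely many components. By Assumption~\ref{a3}, the Lie algebra of its group of linear parts is zero or everything. If it were zero, this group would be finite. It would then preserve a positive quadratic form, contrary to Assumption~\ref{a3}. Thus Lemma~\ref{affine} applies to $G$.

The quartic part of $K$ is nonzero, so irreducibility gives $\mathcal H_4\subset\mathcal K$. If $b\ne0$, all translates of $\mathcal H_4$ lie in $\mathcal K$ too. The Poisson brackets of elements of $\mathcal H_4$ span a nonzero invariant subspace of $\mathcal H_6$, hence all of it.

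At any $w\ne0$ the space $\mathcal H_4+\mathcal H_6$ gives all 2-jets modulo constants. To see this, take linear coordinates $(1+u_0,u_1,\dots,u_{2m-1})$ in which $w=(1,0,\dots,0)$. For $j,l\ge1$ and $k=4,6$, the polynomials $(1+u_0)^k$, $(1+u_0)^{k-1}u_j$ and $(1+u_0)^{k-2}u_ju_l$ have the jets
$$
ku_0+\tbinom k2u_0^2,\qquad u_j+(k-1)u_0u_j,\qquad u_ju_l ,
$$
and these span. Using translates if $b\ne0$, we conclude that the Lie algebra generated by $\mathcal K$ gives all 2-jets modulo constants at every point of $\mathcal P$.

\emph{Step 2: orbits have interior.} Our maps act on $\mathcal P\times\Sp$ by $\Phi(w,Q)=(\Phi(w),D\Phi(w)Q)$. A Hamiltonian $F$ induces a vector field $\hat F$ on this space, and brackets correspond to brackets. The values $\hat F(w,Q)$ fill the tangent space when the 2-jet of $F$ at $w$ is arbitrary.

Fix $w\in\mathcal P$ and consider all maps
$$
E(t_1,\dots,t_k)=(R^{j_k}\phi^{t_k}S_0)\cdots(R^{j_1}\phi^{t_1}S_0)(w,\mathrm{id}),\qquad t_l>0 .
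$$
Choose a map and a point where the rank is largest. The image of a small neighborhood of this point is a submanifold $\mathcal N$. For $\Phi\in\mathcal S$, the map $(t,t')\mapsto\phi^{t'}\Phi E(t)$, with $t'$ near $0$, is a restriction of a map of the same kind. So its rank is no larger. Hence $\hat K$ is tangent to $\Phi(\mathcal N)$, that is, the field induced by $K\circ\Phi$ is tangent to $\mathcal N$.

Let all the times in $\Phi$ tend to zero. We find that the fields induced by $\mathcal K$ are tangent to $\mathcal N$, and so are their brackets. By Step 1, $\mathcal N$ is open. Thus $E$ is a submersion at the chosen point. In particular $\mathcal Sw$ has interior points.

The same argument applies to words in the inverse maps $S_0^{-1}\phi^{-t}R^{-j}$. There one uses $(t,t')\mapsto S_0^{-1}\phi^{-t'}\Phi^{-1}E(t)$ and obtains the Hamiltonians $K\circ\gamma^{-1}$, which also span $\mathcal K$. So $\mathcal S^{-1}w'$ has interior points.

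\emph{Step 3: transitivity.} Let $\mathcal O$ be the interior of $\mathcal Sw$. It is mapped into itself by $\phi^t$ and $\phi^tS_0$ for $t>0$. Hence $S_0(\overline{\mathcal O})\subset\overline{\mathcal O}$. Since $B$ is invertible, the points $z$ whose forward $\phi^t$-orbit is dense in $\T z$ are dense in $\mathcal O$. Hence $\overline{\mathcal O}$ is $\T$-invariant.

Thus $\overline{\mathcal O}$ is invariant under the semigroup $G'$ generated by $\T$ and $S_0$. Its linear parts fill $\Sigma=\Sp$. So for $\gamma\in G'$ there is $\gamma'\in G'$ such that $\gamma'\gamma$ is a translation. Conjugation by $-\mathrm{id}\in\T$ inverts this translation, and therefore $\gamma^{-1}\in G'$. So $G'$ is a group, and Lemma~\ref{affine} gives $\overline{\mathcal O}=\R^{2m}$. Consequently $\mathcal O$ meets $\mathcal S^{-1}w'$, that is, $w'\in\mathcal Sw$.

Finally, compose the submersion $E$ with a fixed element of $\mathcal S$ which takes the $\mathcal P$-component of its value to $w'$. A local section of the resulting submersion is the required family. $\blacksquare$

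\begin{Lm}\label{saddle}
For $w_*\in\mathcal P$ there is a smooth family $\Psi_\tau\in\mathcal S$, with $\tau$ near $0$, such that $\Psi_\tau(w_*)=w_*+\tau$ and $H=D\Psi_0(w_*)$ is hyperbolic. Its stable and unstable spaces $E^-,E^+$ are Lagrangian, and $\|H|_{E^-}\|,\|H^{-1}|_{E^+}\|\le\frac1{10}$.
\end{Lm}
{\bf Proof}. Consider all smooth families in $\mathcal S$ with $\Psi_\tau(w_*)=w_*+\tau$. If $\Psi_\tau$ and $\Psi'_\tau$ are such families, so is $\Psi_\tau\circ\Psi_0'$. Hence the matrices $D\Psi_0(w_*)$ form a semigroup. It has interior points by Proposition~\ref{control}. Take a high power of the regular element given by (S1). $\blacksquare$

\section{Homoclinic and heteroclinic orbits to KAM tori}\label{s5}

\subsection{Passing to a larger scale}

We follow an $(m+d)$-dimensional manifold only along one strong disk in it. Its size in the remaining directions plays no role.

\begin{Def}
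A \emph{$u$-plate} is a $C^1$-map $(s,Y)\mapsto(X(s,Y),Z(s,Y),Y)$, defined for $Y\in D$ and $s$ near $0\in\R^m$, such that $J=\partial_sZ(0,0)$ is an isometric embedding. Its \emph{core} is the disk $s=0$, its \emph{base} is $Z_0=Z(0,0)$, and its \emph{direction} is $J\R^m$.

The plate is \emph{$\eps$-flat} if the function $(X,\,Z-Z_0-Js)$ and its first derivatives are bounded by $e^{-1/\eps}$ at all points of the core. It has \emph{level} $\eps$ if, in addition,
$$
\eps/2\le\max\big(|Z_0|,\sigma(g)\big)\le\eps .
$$
\end{Def}

A \emph{successor} of a $u$-plate is a $u$-plate obtained from a part of it by forward iteration inside $U$, whose core lies in the image of the old core. We define $s$-plates and their successors by interchanging $X$ and $Y$ and iterating backwards.

\begin{Lm}\label{image}
Let $\Phi$ be realized along $(g_i,\eps_i)$. Let $\Pi_i$ be $\eps_i$-flat $u$-plates whose bases, divided by $\eps_i$, tend to $w$, and whose directions tend to $V$. Then for large $i$ they have $2\eps_i$-flat successors whose bases, divided by $\eps_i$, tend to $\Phi(w)$, and whose directions tend to $D\Phi(w)V$. The same holds for $s$-plates with $\Phi^{-1}$ in place of $\Phi$.
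\end{Lm}
{\bf Proof}. Divide $Z$ and $s$ by $\eps_i$, and let $w_i$ be the rescaled base. The flatness bounds become $O(\gamma_i)$, where $\gamma_i=\eps_i^{-1}e^{-1/\eps_i}$. For small $s$ and $\bar Y\in D$, the equation
$$
Y=\eta\big(X(s,Y),w(s,Y),\bar Y\big)
$$
is contracting. Its solution $Y(s,\bar Y)$ is $O(\gamma_i)$ together with its first derivatives. Substitute it in (\ref{real}) and use the $C^2$-bound on $\Phi_i$. Along $s=0$ we get
$$
\bar X=O(\gamma_i),\qquad \bar w-\Phi_i(w_i)-D\Phi_i(w_i)Js=O(\gamma_i),
$$
again together with first derivatives. A bounded linear change of $s$ restores the normalization. In the original coordinates the bounds are $O(\gamma_i/\eps_i)$, which is less than $e^{-1/(2\eps_i)}$ for large $i$. For $s$-plates use time reversal. $\blacksquare$

\begin{Lm}\label{up}
If $g$ is close enough to $f$ and $\eps$ is small enough, then every $u$-plate or $s$-plate of level $\eps$ has a successor of level $2\eps$.
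\end{Lm}
{\bf Proof}. Otherwise there are counterexamples along an admissible sequence. Pass to a subsequence as in Lemma~\ref{limit}, such that the plates are of one kind, their directions converge, and their rescaled bases tend to some $w$. Then $\max(|w|,|b|)\ge\frac12$, so $w\in\mathcal P$. By Proposition~\ref{control} there is $\Phi\in\mathcal S$ with $|\Phi(w)|=\frac32$ or, for $s$-plates, with $|\Phi^{-1}(w)|=\frac32$. Lemma~\ref{image} gives a contradiction. $\blacksquare$

\subsection{The hyperbolic set}

We recall a standard construction \cite{Sh}. Let $(\bs,\bu)$ be coordinates on a product $\mathbf B$ of two compact convex bodies of dimension $m+d$. Suppose that finitely many iterates of $g$ have branches of the form
\begin{equation}\label{cross}
(\bar\bs,\bu)=h_l(\bs,\bar\bu),\qquad h_l:\mathbf B\to\Int\mathbf B,\qquad\|Dh_l\|\le\tfrac15
\end{equation}
in the norm $\max(|\bs|,|\bu|)$, with orbit segments in $U$. We call this a \emph{horseshoe}.

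By the contraction principle, each two-sided sequence of symbols $l$ determines a unique orbit. These orbits form a compact transitive hyperbolic set $\Lambda$. The points with a prescribed future sequence form a \emph{stable graph} $\bu=\bu(\bs)$ of slope at most $\frac15$. It is a piece of the stable manifold of a point of $\Lambda$, and it depends continuously on the sequence in the $C^1$-topology. \emph{Unstable graphs} are defined by past sequences in the same way.

\begin{Lm}\label{catch}
If $g$ is close enough to $f$, $\eps$ is small enough and $\sigma(g)\le\eps$, then $g$ has a horseshoe in the chart $(X,Z,Y)$ with the following property. Every $u$-plate of level $\eps$ has a successor which meets a stable graph transversely at a point of its core in $\Int\mathbf B$. The same holds for $s$-plates and unstable graphs.
\end{Lm}
{\bf Proof}. It suffices to prove this for large $i$ along the subsequence given by Lemma~\ref{limit} for an arbitrary admissible sequence.

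\emph{Construction.} Fix $w_*\ne0$ and take $\Psi_\tau$ and $H$ from Lemma~\ref{saddle}. Write $w=w_*+\varrho v$, where $v=(v^-,v^+)\in E^-\oplus E^+$ and $|v|=\max(|v^-|,|v^+|)$. As $\varrho\to0$, the map $\Psi_{\varrho c}$, written in the coordinate $v$, tends to $v\mapsto Hv+c$ in $C^1$ on bounded sets.

Choose a finite subset $\mathcal F\ni0$ of the ball $|v|\le1$ such that every $v$ in this ball has some $a\in\mathcal F$ with $|H^{\pm1}(v-a)|\le\frac14$. For $l=(a,a')\in\mathcal F^2$ consider the affine map $\bar v=H(v-a)+a'$. In cross form it reads
$$
\bar v^-=a'^-+H(v^--a^-),\qquad v^+=a^++H^{-1}(\bar v^+-a'^+).
$$
This sends the ball of radius $2$ into the ball of radius $\frac{13}{10}$, with Lipschitz constant at most $\frac1{10}$.

Fix a small $\varrho$. For large $i$ take the branches (\ref{real}) which realize the finitely many maps $\Psi_{\varrho(a'-Ha)}$. Put
$$
\bs=(X,v^-),\qquad\bu=(v^+,Y),\qquad\mathbf B=\{X,Y\in D,\ |v|\le2\}.
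$$
The equation for $\bar v^+$ can be solved uniquely for $v^+$, and this brings the branches to the form (\ref{cross}). We may also assume that their $v$-components, and those of their inverses, differ from the affine ones by less than $\frac14$ for $|v|\le 2$.

\emph{Covering.} Call a graph $Y\mapsto(X(Y),v(Y))$ over $D$ a \emph{good disk} if $X\in D$, $|v|\le1$, and its Lipschitz constant is at most $1$. Choose $a\in\mathcal F$ with $|H(v(0)-a)|\le\frac14$ and apply the branch $l=(a,0)$. As in Lemma~\ref{image}, a part of the disk on which $Y=o(1)$ is mapped onto a graph over $D$. On this graph $\bar X=o(1)$ and $|\bar v|\le\frac12+o(1)$, and its Lipschitz constant is $o(1)$. These bounds are uniform over good disks.

So for large $i$ the image is again a good disk. Repeating the step gives nested nonempty compact subsets of the first disk. Hence every good disk meets a stable graph.

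\emph{Entering the horseshoe.} Suppose that for infinitely many $i$ some $u$-plate of level $\eps_i$ violates the statement. We may assume that the rescaled bases tend to $w\in\mathcal P$ and the directions tend to $V$.

The $m$-plane $V$ has a Lagrangian complement. Indeed, write $V=V_0\oplus V_1$, where $V_0$ is the kernel of $\omega|_V$. There is a symplectic splitting $\R^{2m}=(V_0\oplus V_0')\oplus V_1\oplus V_2$ with $V_0'$ isotropic, and then $\dim V_2=\dim V_1$. Take the sum of $V_0'$ and the graph of an anti-symplectic isomorphism $V_1\to V_2$.

It follows that $QV\cap E^-=0$ for some $Q\in\Sp$, and by analyticity for a dense set of $Q$. By Proposition~\ref{control} there is $\Phi\in\mathcal S$ with $\Phi(w)=w_*$ and $D\Phi(w)V\cap E^-=0$. After composing with a power of $\Psi_0$, we may assume that $D\Phi(w)V$ lies in the cone $|v^-|\le\frac12|v^+|$.

Take the successors given by Lemma~\ref{image}. For large $i$ their cores are good disks with $X=o(1)$. Their tangent vectors along the core satisfy $|d\bs|\le|d\bu|$. Such a core meets a stable graph at a point of $\Int\mathbf B$. Tangent vectors of the graph satisfy $|d\bu|\le\frac15|d\bs|$, and the dimensions are complementary. So the intersection is transverse, which is a contradiction.

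For $s$-plates use time reversal and the branches $l=(0,a')$. $\blacksquare$

\subsection{Proof of Theorem \ref{main}}

Fix $\eps_0$ and a neighborhood $\mathcal U$ such that Lemmas \ref{up} and \ref{catch} hold for $\eps\le\eps_0$ and $g\in\mathcal U$. Shrink $\mathcal U$ and choose $\rho\le\eps_0$ so that $\sigma(g)\le\eps_0$ and $|S^{-1}(z)|\le\eps_0$ for $|z|<\rho$. Take the horseshoe of Lemma~\ref{catch} for $\eps=\eps_0$, and let $\Lambda_g$ be its hyperbolic set.

Let $z\in\mathcal B$, and assume $z\ne0$ if $\sigma(g)=0$. Let $\ell(s)$ parametrize an $m$-dimensional submanifold of $\mathcal B$, with $\ell(0)=z$ and $D\ell(0)$ isometric. Consider the $u$-plate $(0,\ell(s),Y)$ and the $s$-plate $(X,S^{-1}\ell(s),0)$, the latter with $s$ renormalized. Both are $\eps$-flat for every $\eps$, and for both $0<\max(|Z_0|,\sigma(g))\le\eps_0$. So each has level $2^{-k}\eps_0$ for some $k\ge0$.

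Apply Lemma~\ref{up} $k$ times and then Lemma~\ref{catch}. The first plate has a successor which meets a stable graph transversely at a point of its core. The second has a successor which meets an unstable graph in the same way. By (\ref{chart}) the two initial cores are pieces of $W^{uu}_{loc}(z)$ and $g^{-N}W^{ss}_{loc}(z)$. This proves (ii).

For (i), apply this to a nonzero point of $L_-$ and a nonzero point of $L_+$. Fix a symbol $l_0$, and let $O$ be the periodic point with the constant sequence $l_0$. Transverse intersections survive $C^1$-small changes of the graphs. So we may assume that the sequences of both graphs are eventually equal to $l_0$. Then an image of $W^u_{loc}(L_-)$ meets $W^s(O)$ transversely, and a preimage of $W^s_{loc}(L_+)$ meets $W^u(O)$ transversely, along orbits in $U$.

By the $\lambda$-lemma there are transverse connections from $L_-$ to $L_+$ in $U$ which make arbitrarily many turns near the orbit of $O$. For KAM tori take $L_\pm$ to be the tori. For a hyperbolic periodic orbit take for $L_-$ and $L_+$ its local unstable and stable manifolds within $W^c$. An orbit asymptotic to $W^c$ in both directions visits $\mathbf B$ only finitely often. Hence the connections belong to infinitely many distinct orbits. $\blacksquare$

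\section{Homoclinic orbits to the fixed point}\label{s6}

A given homoclinic orbit to $p_g$ persists only under $2m$ conditions on $g$. Nevertheless, such orbits occur densely near $f$.

\begin{Th}\label{dense}
In the setting of Theorem \ref{main}, the maps $g$ for which $p_g$ has a homoclinic orbit are $C^r$-dense in $\mathcal U$.
\end{Th}
{\bf Proof}. Let $g\in\mathcal U$. If $\sigma(g)=0$, there is nothing to prove. Otherwise the preceding proof, with $z=0$, gives a point $a\in W^u(p_g)$ on a stable graph and a point $a'\in W^s(p_g)$ on an unstable graph. Their orbits are distinct and accumulate only on $\Lambda_g\cup\{p_g\}$, which contains neither point. Choose disjoint closed balls about $a$ and $a'$ which miss $\Lambda_g\cup\{p_g\}$ and all other points of the two orbits.

Form a word from the first $k$ future symbols of $a$ followed by the last $k$ past symbols of $a'$. Solve (\ref{cross}) along this word with the boundary values $\bs(a)$ and $\bu(a')$. We get an orbit segment from a point $a_k$ to a point $a_k'$. By contraction, its $j$-th return is within $C\,5^{-\min(j,2k-j)}$ of $\Lambda_g$. For fixed $j$ this return tends to the $j$-th return of $a$ as $k\to\infty$, and similarly at the other end. Hence $a_k\to a$ and $a_k'\to a'$, and for large $k$ the segment meets the two balls only at its endpoints.

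There are Hamiltonian diffeomorphisms $\psi_k$, supported in the two balls and tending to the identity in $C^\infty$, with $\psi_k(a)=a_k$ and $\psi_k(a_k')=a'$. For $\psi_k\circ g$, the past of $a$, the segment and the future of $a'$ join into one orbit, homoclinic to $p_g$. $\blacksquare$

\section{Tori without homoclinic orbits}\label{s7}

Here we prove Theorem~\ref{sharp}.

\emph{A map with given data.} Let $f_0$ be a hyperbolic symplectic automorphism of $M_0=\R^{2d}/\Z^{2d}$, and let $q_0$ be a homoclinic point of $0$. Choose a small neighborhood $U_0$ of the closure of the orbit of $q_0$. We require that the component $U_1$ of $q_0$ contain no other point of this closure, and that every nonzero orbit lying in $U_0$ visit $U_1$. Let $\chi$ be a smooth function equal to $1$ on $U_1$ and to $0$ on $U_0\setminus U_1$.

Let $Q_t(z)$ be a time-dependent quadratic Hamiltonian with time-one map $A$. Let $\psi$ be the time-one map of $\chi Q_t$ on $M=M_0\times\C^m$. Put
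$$
T(z)=R_{\alpha+BI(z)}z,\qquad f=(f_0\times T)\circ\psi,\qquad U=U_0\times\C^m .
$$
Then $f=f_0\times TA$ over $U_1$, and $f=f_0\times T$ over the rest of $U_0$. The orbit of $(q_0,0)$ satisfies Assumptions \ref{a1} and \ref{a2}, and its scattering matrix is $A$.

If all $z_j\ne0$, then $\T z$ is an invariant $m$-torus in $W^c=\{0\}\times\C^m$. A homoclinic orbit to it in $U$ gives a map $F=T^{n_k}A\cdots AT^{n_0}$, $k\ge1$, such that $F(\T z)$ meets $\T z$. Since $F(z')\in\Sigma z'$ for every $z'$, we get $z\in\Sigma z$. If the orbit is transverse, the product structure shows that $F(\T z)$ meets $\T z$ transversely. Then $\T F(\T z)\subset\Sigma z$ contains a neighborhood of $z$.

\emph{Proof of (i).} Suppose that $\T z$ has a transverse homoclinic orbit in $U$. We show that $z$ is an eigenvector, with eigenvalue less than $1$, of a regular element of $\Int\Sigma$.

Take $h\in\Sigma$ with $hz=z$. By Lemma~\ref{semi} there is $h'\in\Int\Sigma$ arbitrarily close to a fixed high power of $h$. Then $h'^{-1}z$ is close to $z$, so it equals $h''z$ for some $h''\in\Sigma$. Thus $h'h''\in\Int\Sigma$ fixes $z$.

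Hence the elements of $\Int\Sigma$ which multiply $z$ by some $c\in(0,1)$ form a nonempty open semigroup in the stabilizer of the ray $\R_+z$. Its image in the symplectic group of $z^\omega/\R z$ is an open semigroup; here $z^\omega$ is the skew-orthogonal complement of $z$. By (S1) this image contains a regular element. The eigenvalues of a preimage are those of this element together with $c$ and $c^{-1}$. A small change of $c$ makes them distinct, and the claim follows.

Since Assumption \ref{a4} fails, $\Sigma\ne\Sp$. Take $z_0\ne0$ in one of the planes given by (S2), and let $C$ be the interior of $\R_+\Sigma z_0$. It is a nonempty $\T$-invariant open cone, and each of its vectors lies in one of these planes. A regular element has exactly $m\le2m-k$ eigenvalues less than $1$. So by (S2) no vector of $C$ is an eigenvector of the above kind. Removing the hyperplanes $z_j=0$ from $C$ gives the required cone.

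\emph{Proof of (ii).} The real planes
$$
V=\{(u,\bar u,0,0,\dots):u\in\C\},\qquad V'=\{(u,0,\bar u,0,\dots):u\in\C\}
$$
are isotropic, and $\omega$ pairs them nondegenerately. Let $A_\lambda\in\Sp$ be equal to $\lambda$ on $V$, to $\lambda^{-1}$ on $V'$, and to the identity on $(V+V')^\omega$. Since $V'^{\,\omega}=\{z_1=\bar z_3\}$, we have, as $\lambda\to\infty$,
$$
A_\lambda z=\lambda\,(u,\bar u,0,\dots,0)+O(|z|),\qquad u=z_1-\bar z_3 .
$$
Consider the $\T$-invariant open cone
$$
C=\{|z|<2|z_1|,\ \ 2|z_3|<|z_1|\}.
$$
On its closure $|u|\ge|z|/4$, and it contains $V\setminus\{0\}$. So for large $\lambda$ and all $A$ near $A_\lambda$ we have $AC\subset C$ and $|Az|\ge2|z|$ on $C$. The same is then true for every element of $\Sigma$. Thus $\Sigma$ has no elliptic element, and $z\notin\Sigma z$ for $z\in C$. No torus in $C$ has a homoclinic orbit in $U$. By Lemma~\ref{generic}, Assumption \ref{a3} holds on an open dense subset of these matrices. $\blacksquare$

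\begin{Rm}\label{one}
Let $m\ge2$, and let $A$ be a generic matrix close to the interchange of $z_1$ and $z_2$. Then some $R_\theta A$ is elliptic, so Theorem \ref{main} applies to the map constructed above. If $2|z_2|<|z_1|$ and $|z|<2|z_1|$, then $A$ decreases $|z_1|$ on all of $\T z$. Hence this torus has no one-round homoclinic orbit, and multi-round orbits cannot be avoided in Theorem \ref{main}.
\end{Rm}

\section{Appendices}

\subsection{Coordinates near the fixed point}\label{app1}

We use the following consequence of invariant manifold theory \cite{Fe,HPS}. For $g$ in a small $C^6$-neighborhood of $f$, one can choose local manifolds $W^{cs}$ and $W^{cu}$, with their strong foliations, which are uniformly bounded in $C^4$ and depend continuously on $g$ in $C^3$. The rate conditions hold near $p$ because the central multipliers have modulus one.

Straighten the two manifolds. Let $\pi^s(x,z)$ and $\pi^u(z,y)$ be the projections to $W^c$ along the strong leaves. Replacing $z$ by $\pi^s(x,z)+\pi^u(z,y)-z$ straightens both foliations. The map $T$ preserves $\Omega|_{W^c}$. So a polynomial change of $z$, continuous in $g$, brings its 3-jet to the form (\ref{bnf}). We do not need the coordinates to be symplectic.

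Choose Euclidean norms for $x$ and $y$, and numbers $\mu<\lambda<1$, such that $Df_p$ on the stable space and $Df_p^{-1}$ on the unstable space have norms less than $\mu$. Let $\kappa>0$ be small, depending on $\mu$ and $\lambda$. We dilate all coordinates by one large factor. This multiplies $B$ and $\Omega$ by positive constants, which we ignore. Then the unit box lies in $U$, and for $g$ near $f$ the map has the cross form
$$
\bar x=P_1(x,z,\bar y),\qquad y=P_2(x,z,\bar y),\qquad\bar z=T(z)+P_3(x,z,\bar y)
$$
for $|x|,|z|,|\bar y|\le1$. All four functions are $\kappa$-close in $C^3$ to the linear parts for $f$.

Invariance of the manifolds and foliations means that $P_1$ and $P_3$ vanish at $x=0$, and that $P_2$ and $P_3$ vanish at $\bar y=0$. Therefore
\begin{equation}\label{bounds}
\begin{gathered}
\|\partial_xP_1\|,\ \|\partial_{\bar y}P_2\|\le\mu,\qquad
|P_3|,\ \|\partial_zP_3\|\le\kappa|x||\bar y|,\\
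\|\partial_zP_1\|,\ \|\partial_{\bar y}P_1\|,\ \|\partial_{\bar y}P_3\|\le\kappa|x|,\qquad
\|\partial_xP_2\|,\ \|\partial_zP_2\|,\ \|\partial_xP_3\|\le\kappa|\bar y| .
\end{gathered}
\end{equation}
Along orbits in the unit ball we also have $\|DT^n\|\le(1+\kappa)^n$ and $\|D^2T^n\|\le(1+\kappa)^{2n}$.

\subsection{Proof of Lemma \ref{return}}\label{app2}

\emph{Passage near $p_g$.} Let $n$ be large, $|x_0|,|y_n|\le1$, and $|T^jz_0|<\frac12$ for $0\le j\le n$. We look for an orbit of the form
$$
x_j=\lambda^j\hat x_j,\qquad y_j=\lambda^{n-j}\hat y_j,\qquad
z_j=T^jz_0+\lambda^{n-j/2}\hat z_j,\qquad\hat z_0=0 .
$$
With all $P_k$ evaluated at $(x_j,z_j,y_{j+1})$, the equations for $0\le j<n$ are
$$
\hat x_{j+1}=\lambda^{-j-1}P_1,\qquad\hat y_j=\lambda^{j-n}P_2,\qquad
\hat z_{j+1}=\lambda^{(j+1)/2-n}\big[T(z_j)-T(T^jz_0)+P_3\big].
$$
Consider the unit ball of the unknowns in the maximum norm. On it $|x_j||y_{j+1}|\le\lambda^{n-1}$. By (\ref{bounds}), the right-hand sides and their derivatives in the unknowns are bounded by
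$$
\max(\mu/\lambda,\lambda^{1/2})+C\kappa<1,
$$
where $C$ depends only on $\lambda$. Their derivatives in $(x_0,z_0,y_n)$ are $O((1+\kappa)^n)$. The contraction principle gives an orbit in the box with
$$
x_n=a_n,\qquad y_0=b_n,\qquad z_n=T^nz_0+c_n .
$$
Here $a_n,b_n,c_n$ are functions of $(x_0,z_0,y_n)$ of $C^1$-norm $O(\nu^n)$, where $\nu=\lambda^{1/2}(1+\kappa)$. We take $\kappa$ so small that $\nu^{1/4}(1+\kappa)^2<1$.

\emph{The full return.} Let $P=(X,Z,Y)$ and $\bar P=(\bar X,\bar Z,\bar Y)$, where $\bar Z=T^nS(Z)+\zeta$. Then $g^{N+n}P=\bar P$ provided that
$$
\bar X=a_n,\qquad Y=b_n,\qquad
\zeta=c_n+\big[T^n(z^+(P))-T^nS(Z)\big]-\big[z^-(\bar P)-\bar Z\big],
$$
with $a_n,b_n,c_n$ evaluated at $(x^+(P),z^+(P),y^-(\bar P))$. By (\ref{chart}), the first bracket vanishes at $Y=0$ and the second at $\bar X=0$. As functions of $P$ and of $\bar P$, they have $C^2$-norms $O((1+\kappa)^{2n})$ and $O(1)$.

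Put $\bar X=\nu^{3n/4}\hat X$, $Y=\nu^{3n/4}\hat Y$ and $\zeta=\nu^{n/2}\hat\zeta$, with the new unknowns in the unit ball. The first $n$ iterates of $z^+(P)$ under $T$ are $O(\nu^{3n/4}(1+\kappa)^n)$-close to those of $S(Z)$, so all terms are defined for large $n$. The right-hand sides of the equations for $(\hat X,\hat Y,\hat\zeta)$ have $C^1$-norm
$$
O\big(\nu^{n/4}(1+\kappa)^{2n}\big)=o(1)
$$
in the unknowns and the parameters $(X,Z,\bar Y)$ together. So for large $n$ there is a solution of $C^1$-norm at most $1$. The lemma follows with $\vartheta=\nu^{1/2}$. $\blacksquare$

\end{document}
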